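\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fO}{\mathfrak O}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bF}{\mathbf F}
\newcommand{\bT}{\mathbf T}
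\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\sts}{s\times s}
\newcommand{\ntn}{n\times n}
\newcommand{\mtm}{m\times m}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{#1}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\edom}{edom}

\begin{document}

\title[A short proof of the domain theorem]
{Non-Commutative Rational Functions and Their Matrix-Centre
Realizations: A Short Proof of the Domain Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Porat and Vinnikov proved that a minimal Fornasini--Marchesini
realization of a non-commutative rational function, centred at any
matrix point, describes the domain of the function exactly, both over
matrices and over stably finite algebras. We give a short proof of this
theorem over an arbitrary field, including the existence and uniqueness
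of the minimal realization. The idea is to minimize an ordinary linear
pencil first and to choose the centre afterwards. One commutator
identity shows that the result is controllable and observable at every
centre. The proof uses no non-commutative function theory. The same
pencil also gives short proofs of the lost-abbey characterization of
minimal realizations and of the equality between the domain and the
stable extended domain.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A non-commutative (nc) rational function is a class of rational
expressions in noncommuting variables which agree on matrices. These
classes form the free skew field \cite{Co,KV12}. The domain of such a
function is the union of the domains of infinitely many expressions, so
it is hard to read off from the definition. For a function that is
regular at a scalar point, automata theory and system theory provide an
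essentially unique minimal state space realization \cite{BR,BGM}. By the
work of Kaliuzhnyi-Verbovetskyi and Vinnikov \cite{KV09}, as corrected
and completed by Vol\v{c}i\v{c} \cite{V1}, the domain is the
invertibility set of its pencil.

Functions such as $(x_1x_2-x_2x_1)^{-1}$ have no scalar point in their
domain. They can be treated by the linear representations of Cohn and
Reutenauer \cite{CR1,CR2}, which have no centre, or by realizations
centred at a tuple of matrices \cite{V2,PV1}. Porat and Vinnikov
\cite{PV1} introduced nc Fornasini--Marchesini realizations
\[
\cR(\ul X)=D+C\Big(I_L-\sum_{k=1}^d\bA_k(X_k-Y_k)\Big)^{-1}
\sum_{k=1}^d\bB_k(X_k-Y_k),
\]
where $\ul Y$ is a tuple of $\sts$ matrices and $\bA_k,\bB_k$ are linear
mappings. Write $\Omega_{sm}(\cR)$ and $\Omega_{\cA}(\cR)$ for the sets
on which the inverse exists, over $sm\times sm$ matrices and over $\sts$
matrices with entries in an algebra $\cA$. The following is the main
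theorem of \cite{PV2}; all the definitions are recalled in
Section~\ref{sec:prelim}.

\begin{introthm}[{\cite[Theorems 4.7 and 4.14]{PV2}, with \cite{PV1}}]
\label{thm:main}
Let $\fR$ be a nc rational function over a field $\KK$ and let
$\ul Y\in\dom_s(\fR)$. Then $\fR$ has a minimal realization $\cR$
centred at $\ul Y$, unique up to unique similarity, and a realization of
$\fR$ is minimal if and only if it is controllable and observable.
Moreover:
\begin{enumerate}
\item For every $m\in\NN$ we have $\dom_{sm}(\fR)=\Omega_{sm}(\cR)$, and
$\fR(\ul X)=\cR(\ul X)$ on this set.
\item For every $n\in\NN$ we have
\[
\dom_n(\fR)=\{\ul X\in(\KK^{\ntn})^d:
I_s\otimes\ul X\in\Omega_{sn}(\cR)\},
\]
and $I_s\otimes\fR(\ul X)=\cR(I_s\otimes\ul X)$ on this set.
\item For every stably finite unital $\KK$-algebra $\cA$ we have
\[
\dom^{Mat}_{\cA}(\fR)=\{\ul\fa\in\cA^d:
I_s\otimes\ul\fa\in\Omega_{\cA}(\cR)\},
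\]
and $I_s\otimes\fR(\ul\fa)=\cR(I_s\otimes\ul\fa)$ on this set.
\end{enumerate}
\end{introthm}

For $s>1$ the mappings $\bA_k$ act on the individual entries of $X_k$.
It is therefore not even clear that $\Omega_{sm}(\cR)$ is invariant under
simultaneous conjugation. The proof in \cite{PV2} takes existence,
uniqueness and one inclusion from \cite{PV1}, and continues in five
stages. It derives the linearized lost-abbey conditions from
Taylor--Taylor series. It deduces from them that $\cR$ respects
intertwinings. It proves conjugation invariance, using higher order
difference-differential calculus and the similarity invariant envelope.
It repeats the intertwining computation over the free skew field.
Finally, it applies an elimination lemma of Vol\v{c}i\v{c}. The proof
given here keeps only the last stage, and assumes no result of
\cite{PV1} or \cite{PV2}.

\medskip\noindent
\underline{\textbf{Outline and Main Results:}}
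Section~\ref{sec:prelim} contains the definitions and the classical state
space isomorphism argument. In Section~\ref{sec:bordered} we consider
expressions $\Sigma=cM(\ul x)^{-1}b$, where $M$ is an ordinary linear
pencil whose last row is constant. If $M(\ul Y)$ is invertible, the
product $M(\ul X)M(\ul Y)^{-1}$ displays a realization $\Sigma_{\ul Y}$
centred at $\ul Y$, which is defined exactly where $M$ is invertible.
The key step is Proposition~\ref{prop:key}: \emph{if $M$ cannot be made
smaller, then $\Sigma_{\ul Y}$ is controllable and observable for every
such $\ul Y$.} Theorem~\ref{thm:main} follows in Section~\ref{sec:main}.

The last two sections are not needed for Theorem~\ref{thm:main}. They
recover the two other principal results of \cite{PV2}.

\begin{introthm}[Theorem \ref{thm:LA}]
A controllable and observable realization is the minimal realization of
a nc rational function if and only if it satisfies the linearized
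lost-abbey conditions.
\end{introthm}

\begin{introthm}[Theorem \ref{thm:edom}]
The stable extended domain of a nc rational function equals its domain.
\end{introthm}

Several ingredients are known, and we prove them only to keep the paper
self-contained. Lemma~\ref{lem:kalman} is Kalman's argument \cite{KFA},
adapted to matrix centres in \cite{PV1}. Lemma~\ref{lem:lin} is the usual
linearization \cite{CR2,HMS}. Lemma~\ref{lem:elim} and the idea of its
proof are Vol\v{c}i\v{c}'s \cite[Lemma 3.9]{V1}. Shrinking a pencil to a
diagonal block, as in Lemma~\ref{lem:reduce}, comes from the minimization
theory of Cohn and Reutenauer \cite{CR1,CR2}. Pencils with a constant
last row appear in \cite[Corollary 4.8]{PV2}, where they are obtained as
a consequence of Theorem~\ref{thm:main}.

The closest precedent for Proposition~\ref{prop:key} is the fact that a
minimal realization stays minimal when its centre is moved. See the proof
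of \cite[Theorem 2.21]{PV1} and, for operator realizations, Karoobi,
Martin and Tornes \cite[Theorem 5.2]{KMT}. Those results start from a
realization that is already minimal at some centre, so they involve an
ordinary pencil only when a scalar centre is available. What is new here,
as far as we know, is that the Kalman reduction at a matrix centre can be
carried out on the ordinary pencil itself.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notations:}
$\KK$ is an arbitrary field, algebras are unital $\KK$-algebras,
underlined letters denote $d$-tuples, and $[S,Y]=SY-YS$. For an algebra
$\cA$ we identify $\cA^{p\times q}$ with $\KK^{p\times q}\otimes\cA$. A
matrix $P$ over $\KK$ is identified with $P\otimes 1_{\cA}$, and a linear
mapping $\bA$ between spaces of such matrices with
$\bA\otimes\mathrm{id}_{\cA}$.

An algebra is \textbf{stably finite} if every square matrix over it with
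a one-sided inverse is invertible. Matrix algebras over fields are
examples. Over a stably finite algebra, if
$\left[\begin{smallmatrix}P&*\\0&Q\end{smallmatrix}\right]$ is invertible
and $P,Q$ are square, then $P$ and $Q$ are invertible. Indeed, $P$ has a
left inverse and $Q$ has a right inverse.

\subsection{NC rational expressions \& their domains}

An \textbf{expression} is a formula built from matrices of nc polynomials
in $x_1,\ldots,x_d$ by sums, products and inverses of square matrices.
Block matrices of expressions are covered by this, since they can be
written using sums and products with constant matrices. An expression is
\textbf{scalar} if all the matrices in it are $1\times1$.

The set $\dom_{\cA}(R)$ consists of all $\ul\fa\in\cA^d$ at which every
inverse in the expression $R$ exists, and $R(\ul\fa)$ is the resulting
value. For $\cA=\KK^{\ntn}$ we write $\dom_n(R)$, and we put
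$\dom(R)=\coprod_n\dom_n(R)$. We call $R$ \textbf{non-degenerate} if
$\dom(R)\neq\emptyset$.

\begin{lemma}\label{lem:basic}
Let $R$ and $R'$ be $1\times1$ expressions.
\begin{enumerate}
\item $\ul\fa\in\dom_{\cA}(R)$ if and only if
$I_m\otimes\ul\fa\in\dom_{\cA^{\mtm}}(R)$, and in that case
$R(I_m\otimes\ul\fa)=I_m\otimes R(\ul\fa)$.
\item A block upper triangular tuple whose diagonal blocks lie in
$\dom(R)$ lies in $\dom(R)$.
\item If $R$ and $R'$ are non-degenerate, then
$\dom(R)\cap\dom(R')\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow by induction on subexpressions. Up to a
permutation of rows and columns, each subexpression takes a block
diagonal (resp.\ triangular) value, whose diagonal blocks are its values
at the diagonal blocks of the tuple.

For (3), use (1) to find $n$ with $\dom_n(R)$ and $\dom_n(R')$ both
non-empty. Over the algebraic closure of $\KK$, the two domains at level
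$n$ are non-empty Zariski open subsets of an affine space, so they meet.
A common point has its entries in an extension $\FF$ of $\KK$ of some
finite degree $r$. An algebra embedding $\FF\to\KK^{r\times r}$ carries
it into $\dom_{nr}(R)\cap\dom_{nr}(R')$.
\end{proof}

Two non-degenerate $1\times1$ expressions $R,R'$ are \textbf{equivalent}
if they agree on $\dom(R)\cap\dom(R')$. A \textbf{nc rational function}
$\fR$ is an equivalence class of non-degenerate scalar expressions. A
non-degenerate $1\times1$ expression, scalar or not, \textbf{represents}
$\fR$ if it is equivalent to the members of $\fR$. The \textbf{domain}
and the \textbf{matrix $\cA$-domain} of $\fR$ are given by
\[
\dom_n(\fR)=\bigcup_{R\in\fR}\dom_n(R),\qquad
\dom^{Mat}_{\cA}(\fR)=\bigcup_{R\text{ represents }\fR}\dom_{\cA}(R).
\]
The value of $\fR$ at a point is the value of any of these expressions
that is defined there. For stably finite $\cA$, its independence of the
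expression is part of Theorem~\ref{thm:pencil}.

\subsection{Realizations with a matrix centre}

A (nc Fornasini--Marchesini) \textbf{realization} $\cR$ centred at
$\ul Y\in(\KK^{\sts})^d$ consists of matrices $D\in\KK^{\sts}$ and
$C\in\KK^{s\times L}$, and linear mappings
$\bA_k:\KK^{\sts}\to\KK^{L\times L}$ and
$\bB_k:\KK^{\sts}\to\KK^{L\times s}$ for $1\le k\le d$. We allow its
\textbf{dimension} $L$ to be $0$, as is needed for constant functions.
For $\ul\fA\in(\cA^{\sts})^d$ put
\[
\Lambda(\ul\fA)=I_L-\sum_{k=1}^d\bA_k(\fA_k-Y_k),\qquad
\Theta(\ul\fA)=\sum_{k=1}^d\bB_k(\fA_k-Y_k).
\]
Let $\Omega_{\cA}(\cR)$ be the set on which $\Lambda(\ul\fA)$ is
invertible, and on this set define
\[
\cR(\ul\fA)=D+C\Lambda(\ul\fA)^{-1}\Theta(\ul\fA).
\]
For $\cA=\KK^{\mtm}$ we write $\Omega_{sm}(\cR)$, and we identify
$\cA^{\sts}$ with $\KK^{\mtm}\otimes\KK^{\sts}=\KK^{sm\times sm}$ by
exchanging the tensor factors. Then $\bA_k,\bB_k$ act on the $\sts$
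blocks of a matrix, and $Y_k,C,D$ become
$I_m\otimes Y_k,\,I_m\otimes C,\,I_m\otimes D$, as in \cite{PV1,PV2}.

Let $R$ be a $1\times1$ expression with $\ul Y\in\dom_s(R)$. Then $\cR$
is a \textbf{realization of $R$} if, for every $m$, we have
$\dom_{sm}(R)\subseteq\Omega_{sm}(\cR)$ and $R=\cR$ on $\dom_{sm}(R)$. It
is a \textbf{realization of $\fR$} if it is a realization of some
$R\in\fR$ defined at $\ul Y$. (Theorem~\ref{thm:main}(1) shows that
asking this of every such $R$ leads to the same minimal realizations.) A
realization of $\fR$ is \textbf{minimal} if its dimension is the smallest
among those with the same centre.

For a finite, possibly empty, sequence
$w=((k_1,Z_1),\ldots,(k_\ell,Z_\ell))$ with $Z_j\in\KK^{\sts}$, put
$\bA_w=\bA_{k_1}(Z_1)\cdots\bA_{k_\ell}(Z_\ell)$. Define
\[
\cC=\sum_{w,k,Z}\operatorname{Im}\big(\bA_w\bB_k(Z)\big),\qquad
\cN=\bigcap_w\ker(C\bA_w).
\]
The realization is \textbf{controllable} if $\cC=\KK^L$, and
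\textbf{observable} if $\cN=0$. A \textbf{similarity} from $\cR$ to a
realization $\cR'$ with the same centre and with $D'=D$ is an invertible
matrix $U$ such that $C'=CU^{-1}$, $\bA_k'(Z)=U\bA_k(Z)U^{-1}$ and
$\bB'_k(Z)=U\bB_k(Z)$ for all $k,Z$. Similar realizations have the same
domain and the same values over every algebra.

We need one evaluation formula. Let
$\ul X^1,\ldots,\ul X^\ell\in\Omega_s(\cR)$. Let $\ul J$ be the block
upper bidiagonal tuple with diagonal blocks
$\ul X^1,\ldots,\ul X^\ell,\ul Y$, in which the $(j,j+1)$ block of
$J_{k_j}$ is $Z_j$ for $1\le j\le\ell$ and all other off-diagonal blocks
vanish. Then $\Lambda(\ul J)$ is block bidiagonal, with diagonal
$\Lambda(\ul X^1),\ldots,\Lambda(\ul X^\ell),I_L$ and superdiagonal
blocks $-\bA_{k_j}(Z_j)$. The last block column of $\Theta(\ul J)$ has
$\bB_{k_\ell}(Z_\ell)$ in row $\ell$ and zeros elsewhere. Hence the upper
right block of $\cR(\ul J)$ is
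\begin{equation}\label{eq:corner}
C\Lambda(\ul X^1)^{-1}\bA_{k_1}(Z_1)\Lambda(\ul X^2)^{-1}\cdots
\bA_{k_{\ell-1}}(Z_{\ell-1})\Lambda(\ul X^\ell)^{-1}
\bB_{k_\ell}(Z_\ell).
\end{equation}

\begin{lemma}\label{lem:kalman}
Let $\cR$ and $\cR'$, of dimensions $L$ and $L'$, be realizations of two
equivalent expressions, both centred at $\ul Y$. If $\cR$ is controllable
and observable, then $L\le L'$. If in addition $L=L'$, there is a unique
similarity from $\cR$ to $\cR'$.
\end{lemma}

\begin{proof}
Evaluation at $\ul Y$ gives $D=D'$. By Lemma~\ref{lem:basic}(2), the two
realizations also agree at every $\ul J$ whose diagonal blocks all equal
$\ul Y$. Since $\Lambda(\ul Y)=I_L$, formula \eqref{eq:corner} gives
$C\bA_w\bB_k(Z)=C'\bA'_w\bB'_k(Z)$ for all $w,k,Z$. Form the infinite
matrices $\fO=\operatorname{col}[C\bA_w]_w$ and
$\fC=\operatorname{row}[\bA_w\bB_k(Z)]_{w,k,Z}$, the second acting on
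finitely supported vectors, and likewise $\fO'$ and $\fC'$. Then
\[
\fO\fC=\fO'\fC',\qquad \fO\bA_k(Z)\fC=\fO'\bA'_k(Z)\fC'.
\]
As $\fO$ is injective and $\fC$ is surjective, $\fO\fC$ has rank $L$.
Hence $L\le L'$. If $L=L'$, then $\fO'$ is injective and $\fC'$ is
surjective. So $\ker\fC=\ker\fC'$, and $\fC'=U\fC$ for a unique
invertible $U$. The first identity now gives $\fO'=\fO U^{-1}$, and the
second gives $\bA_k(Z)=U^{-1}\bA'_k(Z)U$. Thus $U$ is a similarity. It is
the only one, because every similarity satisfies $\fC'=U\fC$.
\end{proof}

\section{Bordered Representations}\label{sec:bordered}

\begin{definition}
A \textbf{bordered representation} of \textbf{order} $e\ge0$ is a
$1\times1$ expression
\[
\Sigma=cM(\ul x)^{-1}b,\qquad M(\ul x)=M_0-\sum_{k=1}^dM_kx_k,
\]
where $M_0,\ldots,M_d\in\KK^{(e+1)\times(e+1)}$, the last rows of
$M_1,\ldots,M_d$ vanish, $c\in\KK^{1\times(e+1)}$, and
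$b=(0,\ldots,0,1)^T$.

An expression $R'$ \textbf{extends} an expression $R$ if, for every
stably finite $\cA$, we have $\dom_{\cA}(R)\subseteq\dom_{\cA}(R')$ and
$R=R'$ on $\dom_{\cA}(R)$. A bordered representation is \textbf{reduced}
if no bordered representation of smaller order extends it.
\end{definition}

Thus $\dom_{\cA}(\Sigma)$ is the set on which
$M(\ul\fa)=M_0\otimes1_{\cA}-\sum_kM_k\otimes\fa_k$ is invertible.

\subsection{From expressions to pencils and back}

\begin{lemma}\label{lem:lin}
Every $1\times1$ expression is extended by a reduced bordered
representation.
\end{lemma}

\begin{proof}
Every expression is extended by one of the form $PM^{-1}Q$, with $P,Q$
constant and $M$ of degree at most one. Indeed, a polynomial matrix is a
sum of products of matrices $H$ of degree at most one, so the claim
follows by induction from the identities
\begin{align*}
H&=\bmat{I&0}\bmat{I&-H\\0&I}^{-1}\bmat{0\\I},\\
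PM^{-1}Q+P'(M')^{-1}Q'&=\bmat{P&P'}\bmat{M&0\\0&M'}^{-1}\bmat{Q\\Q'},\\
PM^{-1}Q\cdot P'(M')^{-1}Q'&=
\bmat{P&0}\bmat{M&-QP'\\0&M'}^{-1}\bmat{0\\Q'},\\
(PM^{-1}Q)^{-1}&=\bmat{0&I}\bmat{M&-Q\\P&0}^{-1}\bmat{0\\I}.
\end{align*}
In each of them the right side is defined wherever the left side is. In
the $1\times1$ case we obtain a bordered representation from
\[
PM^{-1}Q=\bmat{P&0}\bmat{M&-Q\\0&1}^{-1}\bmat{0\\1}.
\]
Among the bordered representations which extend the given expression,
take one of least order. It is reduced, since extension is transitive.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 3.9]{V1}}]\label{lem:elim}
Let $\Sigma$ be a bordered representation and let
$\ul X\in\dom_n(\Sigma)$. Then $\Sigma$ extends some scalar expression
that is defined at $\ul X$.
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, $M(\ul X)^{-1}=p(M(\ul X))$ for some
$p\in\KK[t]$. So the polynomial matrix $G_0=p(M)M$ satisfies
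$G_0(\ul X)=I$. We apply Gauss--Jordan elimination to $G_0$, multiplying
matrices of scalar expressions entry by entry and discarding no terms.
For $j=1,\ldots,e+1$, write $G_{j-1}=(g_{il})$ and put $G_j=N_jG_{j-1}$.
Here $N_j$ differs from the identity only in column $j$, where it has
$g_{jj}^{-1}$ in row $j$ and $-g_{ij}g_{jj}^{-1}$ in each row $i\neq j$.

By induction on $j$, the entries of $N_j$ and $G_j$ are defined at
$\ul X$, and $N_j(\ul X)=G_j(\ul X)=I$. Also, wherever $N_1,\ldots,N_j$
are defined, the first $j$ columns of $G_j$ are those of the identity.
Put $N=N_{e+1}\cdots N_1p(M)$ and write out $R=cNb$ as a scalar
expression. It is defined at $\ul X$. If $\cA$ is stably finite and
$\ul\fa\in\dom_{\cA}(R)$, then $N(\ul\fa)M(\ul\fa)=G_{e+1}(\ul\fa)=I$.
Hence $M(\ul\fa)$ is invertible and $\Sigma(\ul\fa)=R(\ul\fa)$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $\Sigma$ be reduced. Let $V,W\subseteq\KK^{e+1}$ be subspaces of
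equal dimension such that $M_kV\subseteq W$ for $0\le k\le d$.
\begin{enumerate}
\item If $b\in W$, then $W=\KK^{e+1}$.
\item If $cV=0$ and $b^TW=0$, then $W=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing bases in the source and in the target of $M$ affects neither the
domain nor the values of $\Sigma$. In bases which begin with bases of $V$
and of $W$, it takes the form
\[
\bmat{c'&c''}\bmat{M'&*\\0&M''}^{-1}\bmat{b'\\b''}.
\]
Over a stably finite algebra, $M'$ and $M''$ are invertible wherever $M$
is. In case (1) we have $b''=0$, so $c'(M')^{-1}b'$ extends $\Sigma$. In
case (2) we have $c'=0$, so $c''(M'')^{-1}b''$ extends $\Sigma$.

Both expressions can be put in bordered form. The functional
$\lambda=b^T$ satisfies $\lambda b=1$ and $\lambda M_k=0$ for $k\ge1$. In
case (1) it restricts to $W$, the target of $M'$. In case (2) it descends
to $\KK^{e+1}/W$, the target of $M''$. In either space, use a basis of
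$\ker\lambda$ followed by (the class of) $b$. Since $\Sigma$ is reduced,
the new pencil cannot be smaller than $M$. This proves both assertions.
\end{proof}

\subsection{Centring at a matrix point}

Let $\Sigma$ be a bordered representation of order $e$ and let
$\ul Y\in\dom_s(\Sigma)$. Put $L=es$, so that
$\KK^{e+1}\otimes\KK^s=\KK^L\oplus\KK^s$. Since the last rows of
$M_1,\ldots,M_d$ vanish, the formulas
\begin{equation}\label{eq:centre}
\begin{aligned}
\bT_k(Z)&=\bmat{\bA_k(Z)&\bB_k(Z)\\0&0}
:=(M_k\otimes Z)M(\ul Y)^{-1}\qquad(1\le k\le d),\\
\Gamma&=\bmat{C&D}:=(c\otimes I_s)M(\ul Y)^{-1}
\end{aligned}
\end{equation}
define a realization centred at $\ul Y$. We denote it by
$\Sigma_{\ul Y}$.

\begin{lemma}\label{lem:centre}
For every algebra $\cA$ we have
$\Omega_{\cA}(\Sigma_{\ul Y})=\dom_{\cA^{\sts}}(\Sigma)$, and
$\Sigma_{\ul Y}=\Sigma$ on this set. In particular, $\Sigma_{\ul Y}$ is a
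realization of every expression that is defined at $\ul Y$ and is
extended by $\Sigma$.
\end{lemma}

\begin{proof}
From $M(\ul\fA)=M(\ul Y)-\sum_kM_k\otimes(\fA_k-Y_k)$ we get
\[
M(\ul\fA)M(\ul Y)^{-1}=\bmat{\Lambda(\ul\fA)&-\Theta(\ul\fA)\\0&I_s}.
\]
So $M(\ul\fA)$ is invertible if and only if $\Lambda(\ul\fA)$ is, and
then
\[
\Sigma(\ul\fA)=(c\otimes I_s)M(\ul\fA)^{-1}\bmat{0\\I_s}
=\bmat{C&D}\bmat{\Lambda(\ul\fA)^{-1}\Theta(\ul\fA)\\I_s}
=\Sigma_{\ul Y}(\ul\fA).\qedhere
\]
\end{proof}

We come to the key step. For $S\in\KK^{\sts}$ put
$\wh S=I_{e+1}\otimes S$. Then
\begin{equation}\label{eq:comm}
M(\ul Y)\wh S-\wh SM(\ul Y)=\sum_{k=1}^dM_k\otimes[S,Y_k].
\end{equation}

\begin{proposition}\label{prop:key}
If $\Sigma$ is reduced, then $\Sigma_{\ul Y}$ is controllable and
observable for every $s\in\NN$ and every $\ul Y\in\dom_s(\Sigma)$.
\end{proposition}

\begin{proof}
Call a subspace of $\KK^{e+1}\otimes\KK^s$ a \emph{submodule} if it is
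invariant under every $\wh S$. Taking matrix units for $S$ shows that the
submodules are the subspaces $V\otimes\KK^s$ with
$V\subseteq\KK^{e+1}$.

\step{Claim:}
\emph{Let $\cW$ be a subspace invariant under every $\bT_k(Z)$, and let
$\cV=M(\ul Y)^{-1}\cW$. If one of $\cV,\cW$ is a submodule, then
$\cV=V\otimes\KK^s$ and $\cW=W\otimes\KK^s$, where $\dim V=\dim W$ and
$M_kV\subseteq W$ for $0\le k\le d$.}

The invariance of $\cW$ says that $(M_k\otimes Z)\cV\subseteq\cW$ for all
$k\ge1$ and all $Z$. So the right side of \eqref{eq:comm} maps $\cV$ into
$\cW$, and for $v\in\cV$ we have
\[
\wh Sv\in\cV\iff M(\ul Y)\wh Sv\in\cW\iff\wh SM(\ul Y)v\in\cW.
\]
Thus $\cV$ is a submodule if and only if $\cW$ is. The two spaces have
the same dimension. Finally,
$M_0\otimes I_s=M(\ul Y)+\sum_{k}M_k\otimes Y_k$ also maps $\cV$ into
$\cW$. This proves the claim.

\step{$\Sigma_{\ul Y}$ is controllable:}
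The subspace $\cW=\cC\oplus\KK^s$ is invariant under every $\bT_k(Z)$.
Since $\wh S\bT_k(Z)=\bT_k(SZ)$, multiplying a product $\bA_w\bB_k(Z)$ on
the left by $I_e\otimes S$ gives another product of this form. Hence
$\cW$ is a submodule, and the claim applies. As $\cW$ contains
$0\oplus\KK^s=b\otimes\KK^s$, we have $b\in W$.
Lemma~\ref{lem:reduce}(1) gives $W=\KK^{e+1}$, that is, $\cC=\KK^L$.

\step{$\Sigma_{\ul Y}$ is observable:}
The subspace $\cW=\cN\oplus0$ is invariant under every $\bT_k(Z)$. By the
definition of $\cN$, a vector $u$ lies in $\cW$ if and only if
$(b^T\otimes I_s)u=0$, $\Gamma u=0$, and $\bT_k(Z)u\in\cW$ for all $k,Z$.
Substituting $u=M(\ul Y)v$, we see that $v\in\cV$ if and only if
\[
(b^TM_0\otimes I_s)v=0,\quad(c\otimes I_s)v=0,\quad
(M_k\otimes Z)v\in\cW\ \text{ for all }k\ge1\text{ and }Z.
\]
These conditions are preserved when $v$ is replaced by $\wh Sv$. Hence
$\cV$ is a submodule, and the claim applies. Here $cV=0$ and $b^TW=0$, so
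Lemma~\ref{lem:reduce}(2) gives $W=0$, that is, $\cN=0$.
\end{proof}

\section{Minimal Realizations \& Domains: Proof of the Main Theorem}
\label{sec:main}

We first show that a single pencil serves all the expressions which
represent a given function.

\begin{theorem}\label{thm:pencil}
For every nc rational function $\fR$ there is a reduced bordered
representation $\Sigma$ which extends every expression representing
$\fR$. For every $n\in\NN$ and every stably finite algebra $\cA$,
\[
\dom_n(\fR)=\dom_n(\Sigma),\qquad
\dom^{Mat}_{\cA}(\fR)=\dom_{\cA}(\Sigma),
\]
and $\fR=\Sigma$ on these sets.
\end{theorem}

\begin{proof}
Fix $R\in\fR$ and, by Lemma~\ref{lem:lin}, a reduced $\Sigma$ which
extends it. Let $R'$ be any expression representing $\fR$, and let
$\Sigma'$ be a reduced bordered representation which extends $R'$. By
Lemma~\ref{lem:basic}(3), there is a point
$\ul Y\in\dom_s(R)\cap\dom_s(R')$ for some $s$. By
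Lemma~\ref{lem:centre} and Proposition~\ref{prop:key}, $\Sigma_{\ul Y}$
and $\Sigma'_{\ul Y}$ are controllable and observable realizations of $R$
and $R'$. Lemma~\ref{lem:kalman}, applied in both directions, shows that
they are similar.

By Lemma~\ref{lem:centre}, $\Sigma$ and $\Sigma'$ therefore have the same
domain and values over $\cA^{\sts}$, for every algebra $\cA$. By
Lemma~\ref{lem:basic}(1) the same holds over $\cA$. So $\Sigma$ extends
$R'$.

In particular $\Sigma$ itself represents $\fR$, and the assertions about
$\dom^{Mat}_{\cA}(\fR)$ follow. We also get
$\dom_n(\fR)\subseteq\dom_n(\Sigma)$, with equal values. Conversely, let
$\ul X\in\dom_n(\Sigma)$. Lemma~\ref{lem:elim} gives a scalar expression
that is defined at $\ul X$ and is extended by $\Sigma$. As $\Sigma$ also
extends every member of $\fR$, this expression belongs to $\fR$. Hence
$\ul X\in\dom_n(\fR)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
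Let $\Sigma$ be as in Theorem~\ref{thm:pencil}, of order $e$, and let
$\ul Y\in\dom_s(\fR)$. By Lemma~\ref{lem:centre} and
Proposition~\ref{prop:key}, $\Sigma_{\ul Y}$ is a controllable and
observable realization of $\fR$, of dimension $es$.

Let $\cR$ be any realization of $\fR$ centred at $\ul Y$, of dimension
$L$. By Lemma~\ref{lem:kalman} we have $L\ge es$, and if $L=es$ there is
a unique similarity from $\Sigma_{\ul Y}$ to $\cR$. If $\cR$ is
controllable and observable, the same lemma gives $L\le es$. Hence the
following are equivalent: $\cR$ is minimal; $\cR$ is uniquely similar to
$\Sigma_{\ul Y}$; $\cR$ is controllable and observable.

For such a realization, Lemma~\ref{lem:centre} gives
\begin{equation}\label{eq:all}
\Omega_{\cA}(\cR)=\dom_{\cA^{\sts}}(\Sigma),\qquad
\cR=\Sigma\ \text{ on this set},
\end{equation}
for every algebra $\cA$. Now apply Theorem~\ref{thm:pencil}. Part (1) is
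\eqref{eq:all} with $\cA=\KK^{\mtm}$. Parts (2) and (3) follow from
\eqref{eq:all} at the points $I_s\otimes\ul X$ and $I_s\otimes\ul\fa$,
together with Lemma~\ref{lem:basic}(1) for $\Sigma$.
\end{proof}

\begin{remark}
If $\cA$ is stably finite, so is $\cA^{\sts}$. Thus \eqref{eq:all}
identifies the whole set $\Omega_{\cA}(\cR)$ with
$\dom^{Mat}_{\cA^{\sts}}(\fR)$, whereas Theorem~\ref{thm:main}(3)
concerns only the points $I_s\otimes\ul\fa$. The conjugation invariance
of $\Omega_{sm}(\cR)$ is also immediate, since this is the invertibility
set of an ordinary pencil. That pencil has size $L/s+1$, compared with
$L+1$ for the one constructed in the proof of
\cite[Corollary 4.8]{PV2}.
\end{remark}

\section{The Linearized Lost-Abbey Conditions}\label{sec:LA}

Given a realization $\cR$ centred at $\ul Y$, put
\[
\alpha(S)=\sum_{k=1}^d\bA_k([S,Y_k]),\qquad
\beta(S)=\sum_{k=1}^d\bB_k([S,Y_k]).
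\]
The \textbf{linearized lost-abbey conditions} of \cite[Lemma 2.2]{PV2}
can be written as
\begin{align}
SD-DS&=C\beta(S),\label{eq:L1}\\
\bB_k(ZS)-\bB_k(Z)S&=\bA_k(Z)\beta(S),\label{eq:L2}\\
C\bF(SZ')&=\big(SC-C\alpha(S)\big)\bF(Z'),\label{eq:L3}\\
\bA_k(Z)\bF(SZ')&=\big(\bA_k(ZS)-\bA_k(Z)\alpha(S)\big)\bF(Z'),
\label{eq:L4}
\end{align}
for all $S,Z,Z'\in\KK^{\sts}$, all $k$, and all
$\bF\in\{\bA_1,\ldots,\bA_d,\bB_1,\ldots,\bB_d\}$. We show that they
express exactly that $\cR$ comes from an ordinary pencil. The equivalence
of (1) and (2) below is \cite[Theorem 4.9]{PV2}.

\begin{theorem}\label{thm:LA}
For a controllable and observable realization $\cR$ centred at $\ul Y$,
the following are equivalent:
\begin{enumerate}
\item There is a nc rational function $\fR$ such that, for every $m$, we
have $\dom_{sm}(\fR)=\Omega_{sm}(\cR)$ and $\fR=\cR$ on this set.
\item $\cR$ satisfies \eqref{eq:L1}--\eqref{eq:L4}.
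\item $\cR$ is similar to $\Sigma_{\ul Y}$ for some bordered
representation $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $\ul Y\in\dom_s(\fR)$ and $\cR$ is a realization of
$\fR$, so (3) was shown in the proof of Theorem~\ref{thm:main}. If (3)
holds, then by Lemmas~\ref{lem:elim} and~\ref{lem:centre}, $\cR$ is a
realization of a scalar expression defined at $\ul Y$, and
Theorem~\ref{thm:main} gives (1).

To compare (2) and (3), form the block matrices $\bT_k(Z)$ and $\Gamma$
from the coefficients of $\cR$, as on the left of \eqref{eq:centre}. For
a mapping $\pi_0:\KK^{\sts}\to\KK^{L\times L}$ put
$\pi(S)=\pi_0(S)\oplus S$ and
\[
\rho(S)=\pi(S)+\sum_{k=1}^d\bT_k([S,Y_k])
=\bmat{\pi_0(S)+\alpha(S)&\beta(S)\\0&S}.
\]
We show that each of (2) and (3) is equivalent to the existence of
$\pi_0$ such that, for all $k,S,Z$,
\begin{equation}\label{eq:module}
\pi(S)\bT_k(Z)=\bT_k(SZ),\quad
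\bT_k(Z)\rho(S)=\bT_k(ZS),\quad
\Gamma\rho(S)=S\Gamma.
\end{equation}
This property of $\cR$ is invariant under similarity.

\step{(2) is equivalent to \eqref{eq:module}:}
In blocks, \eqref{eq:module} consists of \eqref{eq:L1}, \eqref{eq:L2} and
\begin{gather}
\pi_0(S)\bF(Z')=\bF(SZ'),\label{eq:left}\\
C\pi_0(S)=SC-C\alpha(S),\quad
\bA_k(Z)\pi_0(S)=\bA_k(ZS)-\bA_k(Z)\alpha(S).\label{eq:right}
\end{gather}
Multiplying \eqref{eq:right} on the right by $\bF(Z')$ gives
\eqref{eq:L3} and \eqref{eq:L4}. Conversely, assume (2). By
controllability, the vectors $\bF(Z')v$ span $\KK^L$. If
$\sum_i\bF_i(Z_i)v_i=0$, then \eqref{eq:L3} and \eqref{eq:L4} show that
$\sum_i\bF_i(SZ_i)v_i$ is annihilated by $C$ and by every $\bA_k(Z)$. By
observability this vector is zero. Hence \eqref{eq:left} defines a matrix
$\pi_0(S)$, and \eqref{eq:L3}, \eqref{eq:L4} say that \eqref{eq:right}
holds on a spanning set.

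\step{(3) implies \eqref{eq:module}:}
For $\cR=\Sigma_{\ul Y}$ take $\pi(S)=\wh S$. By \eqref{eq:comm} we have
$\rho(S)=M(\ul Y)\wh SM(\ul Y)^{-1}$, and \eqref{eq:module} follows from
\eqref{eq:centre}.

\step{\eqref{eq:module} implies (3):}
By \eqref{eq:left} and controllability, $\pi_0$ is a unital
representation of the algebra $\KK^{\sts}$. Hence $\rho$ is linear and
unital. It is also multiplicative. Indeed, $\rho(S)\rho(S')-\rho(SS')$ is
annihilated on the left by $\bmat{0&I_s}$, by $\Gamma$ and by every
$\bT_k(Z)$, and by observability the common kernel of these matrices is
zero.

Every finite dimensional unital representation of $\KK^{\sts}$ is
equivalent to one of the form $S\mapsto I\otimes S$. So $L=es$ for some
$e$, and after a similarity of $\cR$ we have $\pi(S)=\wh S$ and
$\rho(S)=G\wh SG^{-1}$ for some invertible $G$. Now \eqref{eq:module}
gives
\[
\bT_k(Z)G=\wh Z\,\bT_k(I_s)G=\bT_k(I_s)G\,\wh Z,\qquad
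\Gamma G\wh S=S\,\Gamma G.
\]
Therefore $\bT_k(Z)G=M_k\otimes Z$ for a matrix $M_k$ with zero last row,
and $\Gamma G=c\otimes I_s$ for a row $c$. The definition of $\rho$ reads
$G\wh S-\wh SG=\sum_kM_k\otimes[S,Y_k]$. This says that
$G+\sum_kM_k\otimes Y_k$ commutes with every $\wh S$, so it equals
$M_0\otimes I_s$ for some $M_0$. Thus $G=M(\ul Y)$, and $\cR$ is given by
\eqref{eq:centre}.
\end{proof}

\section{Stable Extended Domain}\label{sec:edom}

Suppose that $\dom_n(\fR)\ne\emptyset$. Evaluating a member of $\fR$ at a
tuple $\ul\Xi$ of generic $\ntn$ matrices gives a matrix $\fR[n]$ of
commutative rational functions. Matrices over a field form a stably
finite algebra, so $\fR[n]=\Sigma(\ul\Xi)$ with $\Sigma$ as in
Theorem~\ref{thm:pencil}. Let $\edom_n(\fR)\subseteq(\KK^{\ntn})^d$ be
the set on which all the entries of $\fR[n]$ are regular. If
$\dom_n(\fR)=\emptyset$, put $\edom_n(\fR)=\emptyset$. The \textbf{stable
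extended domain} \cite{V1} is given by
\[
\edom^{st}_n(\fR)=\{\ul X\in(\KK^{\ntn})^d:
I_m\otimes\ul X\in\edom_{mn}(\fR)\text{ for every }m\in\NN\}.
\]
The next theorem is \cite[Corollary 5.5]{PV2}; see also
\cite[Corollary 5.9]{V2}. Our proof factors denominators as in
\cite[Lemma 3.2]{V1}. It then recovers the entries of $\Lambda^{-1}$ as
in \cite{KV09}, with \eqref{eq:corner} in place of
difference-differential calculus.

\begin{theorem}\label{thm:edom}
For every nc rational function $\fR$ and every $n\in\NN$, we have
$\edom_n^{st}(\fR)=\dom_n(\fR)$.
\end{theorem}

\begin{proof}
The inclusion $\supseteq$ follows from Theorem~\ref{thm:pencil} and
Cramer's rule. Let $\ul X\in\edom^{st}_n(\fR)$. Then $\dom_n(\fR)$
contains some point $\ul Y$, and we work with the realization
$\Sigma_{\ul Y}$.

Fix $m\ge2$ and let $q$ be the least common denominator of the entries of
$\fR[mn]$. It divides the polynomial $\det M$ on $(\KK^{mn\times mn})^d$.
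Restrict both polynomials to block upper triangular tuples with $\ntn$
diagonal blocks $\ul\Xi^1,\ldots,\ul\Xi^m$. There $\det M$ becomes
$\prod_j\det M(\ul\Xi^j)\neq0$. By unique factorization, $q$ becomes
$\prod_jq_j(\ul\Xi^j)$, where $q_j(\ul\Xi^j)$ divides $\det M(\ul\Xi^j)$.
Hence $q_j(\ul Y)\ne0$ for every $j$. Also $q_j(\ul X)\ne0$ for every
$j$, because $q(I_m\otimes\ul X)\ne0$.

Take $\ul J$ as in \eqref{eq:corner}, with $\ell=m-1$, with a generic
tuple $\ul\Xi$ in one diagonal position $j\le\ell$, and with $\ul Y$ in
all the others. Then $M(\ul J)$ is invertible over the field of rational
functions in $\ul\Xi$. So $q(\ul J)\Sigma(\ul J)$ is the value at $\ul J$
of the polynomial matrix $q\,\fR[mn]$. Since $q(\ul J)$ is a non-zero
constant multiple of $q_j(\ul\Xi)$, the entries of
$\Sigma(\ul J)=\Sigma_{\ul Y}(\ul J)$ are regular at $\ul\Xi=\ul X$.

Letting $m$, $j$ and the superdiagonal of $\ul J$ vary, we conclude from
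\eqref{eq:corner} that all the matrices
\[
C\bA_w\,\Lambda(\ul\Xi)^{-1}\,\bA_{w'}\bB_k(Z)
\]
are regular at $\ul X$. By Proposition~\ref{prop:key}, the rows of the
matrices $C\bA_w$ span $\KK^{1\times L}$, and the columns of the matrices
$\bA_{w'}\bB_k(Z)$ span $\KK^L$. So every entry of $\Lambda(\ul\Xi)^{-1}$
is regular at $\ul X$, and $\Lambda(\ul X)$ is invertible. By
Theorem~\ref{thm:main}(1), $\ul X\in\dom_n(\fR)$.
\end{proof}

\end{document}
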